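# The sharp bound for the torsion function and the Lane–Emden densities in terms of the principal frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine in every dimension the supremum of $\lambda_1(\Omega)\|w_\Omega\|_\infty$ over open sets $\Omega\subset\mathbb R^N$, where $w_\Omega$ is the torsion function. We also solve this problem for every sublinear Lane–Emden density. For $N\ge2$ no set of finite measure is optimal, as conjectured by Henrot, Lucardesi and Philippin. Instead, all maximizing sequences homogenize to one radial profile. We deduce the sharp constant, for $N=2,3$ and the torsion weight, in the ground state bound of Brasco, Franzina and Ruffini. We also show that Pólya's inequality holds in $L^s$ exactly for $s\le3$.

## 1. Introduction

Let $1\le q<2$ and $\varepsilon=2-q$. For a bounded open set $\Omega\subset\mathbb R^N$, the *Lane–Emden density* $w_{q,\Omega}$ is the unique nonnegative minimizer of $\frac12\int|\nabla v|^2-\frac1q\int|v|^q$ in $H^1_0(\Omega)$. It solves $-\Delta w=w^{q-1}$. For unbounded $\Omega$ it is the increasing limit of $w_{q,\Omega\cap B_L}$ as $L\to\infty$ [BFR]. We extend it by zero outside $\Omega$.

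The function $w_\Omega=w_{1,\Omega}$ is the torsion function, also known as the landscape function or the mean exit time of Brownian motion. Let $\lambda_1(\Omega)$ be the bottom of the Dirichlet spectrum. When $\lambda_1(\Omega)>0$ we consider the scale-invariant quantity
$$G_q(\Omega)=\lambda_1(\Omega)\,\|w_{q,\Omega}\|_\infty^{2-q}.$$

### Previous results

The lower bound $G_1\ge1$ is sharp for $N\ge2$ [vdB, HLP]. Upper bounds were proved by Bañuelos and Carroll [BC] for simply connected planar domains, and by van den Berg and Carroll [vdBC] and Giorgi and Smits [GS] in general. Vogt [V] proved
$$G_1(\Omega)\le \frac N8+0.61\sqrt N+1,$$
while the ball gives $N/8+O(N^{1/3})$.

Bañuelos, Mariano and Wang [BMW] refined Vogt's bound, obtaining $2.038$ in the plane, and described the sharp bound as wide open. The disc gives $1.446$ and the equilateral triangle $1.462$. Henrot, Lucardesi and Philippin [HLP] conjectured that no bounded maximizer exists. They excluded $C^2$ maximizers under a differentiability hypothesis.

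Brasco, Franzina and Ruffini [BFR] bounded $G_q$ for all $1\le q<2$. They used this to bound from below the ground state energy of $-\Delta+V$ for $V\ge-\frac14|\nabla w_{q,\Omega}/w_{q,\Omega}|^2$.

### New results

Let $\nu=N/2-1$, and let $j$ be the first positive zero of the Bessel function $J_\nu$. We will see that
$$P'=\frac{1-P^2}{1+3P^2}\Big(3P^2-1-\frac{N-1}{r}P\Big),\qquad P(\infty)=\frac1{\sqrt3},\tag{1.1}$$
has exactly one solution $P:(0,\infty)\to(0,1)$, and that
$$\frac{J_{\nu+1}(R)}{J_\nu(R)}=P(R)+\frac{2R}{N}\big(1-P(R)^2\big)\tag{1.2}$$
has exactly one root $R\in(0,j)$. Set
$$C_N=\frac{R^2}{2N}+\frac1{2(1-P(R)^2)},\qquad u_*(x)=\begin{cases}C_N-\dfrac{|x|^2}{2N},&|x|\le R,\\[2mm] \dfrac1{2(1-P(|x|)^2)},&|x|\ge R.\end{cases}\tag{1.3}$$

This is the case $q=1$ of a radius $R$ and a profile $u_*$ constructed for every $q$ in Section 3. Put
$$C_{N,q}=u_*(0)^{2-q},\qquad \mu_*=\frac{\Delta u_*+u_*^{q-1}}{u_*}.$$
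The measure $\mu_*$ vanishes in $B_R$, has positive mass on $\partial B_R$, and has a positive density outside.

**Theorem 1.** *Let $N\ge2$ and $1\le q<2$.*

*(a) The supremum of $G_q$ over open sets with $\lambda_1>0$ is $C_{N,q}$. The supremum over bounded open sets is the same.*

*(b) For every such set and every $x\in\Omega$ we have $\lambda_1(\Omega)w_{q,\Omega}(x)^{2-q}<C_{N,q}$. If $|\Omega|<\infty$, then $G_q(\Omega)<C_{N,q}$.*

*(c) If $\lambda_1(\Omega_i)=1$, $x_i\in\Omega_i$ and $w_{q,\Omega_i}(x_i)^{2-q}\to C_{N,q}$, then $w_{q,\Omega_i}(x_i+\cdot)\to u_*$ in $L^2_{\rm loc}(\mathbb R^N)$.*

*(d) For fixed $q$, as $N\to\infty$,*
$$C_{N,q}=\frac{\varepsilon N}{8}+\frac{\sqrt{\pi\varepsilon N}}{4}+2^{-10/3}\sqrt\pi\,(a_1')^2\,\varepsilon^{3/2}N^{1/6}+O(\log N),$$
*where $a_1'=-1.0187\ldots$ is the first zero of the derivative of the Airy function.*

Part (b) proves the conjecture of [HLP]. Some restriction such as $|\Omega|<\infty$ is needed, since a disjoint union of the sets of a normalized maximizing sequence attains the supremum. Part (d) shows that the second term has the order $\sqrt N$ of Vogt's bound, rather than the order $N^{1/3}$ given by the ball.

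Vogt's theorem covers a wider class of operators, and so does ours. Call a self-adjoint operator $H$ in $L^2(A)$, with $A\subset\mathbb R^N$ measurable, *dominated* if $e^{-tH}$ has a kernel bounded in modulus by the free heat kernel. This allows Dirichlet conditions, nonnegative potentials and magnetic fields.

**Theorem 2.** *Let $N\ge1$, and let $H$ be dominated with $E_0=\inf\operatorname{spec}H>0$. Then*
$$\|H^{-1}F\|_\infty\le C_N\,E_0^{-1}\,\|F\|_\infty\qquad(F\in L^2\cap L^\infty).$$
*For $H=-\Delta+\mu_*$ (with $q=1$), the constant $C_N$ cannot be lowered.*

The values of $C_N$ below are numerical approximations from (1.1)–(1.3). They are not used in any proof.

| $N$ | 1 | 2 | 3 |
|---|---|---|---|
| ball | 1.23 | 1.45 | 1.64 |
| $C_N$ | 1.38 | 1.66 | 1.92 |
| Vogt's bound | 1.73 | 2.11 | 2.42 |

We next return to the question of [BFR].

**Theorem 3.** *Let $N\in\{2,3\}$ and $\lambda_1(\Omega)>0$. For all $\varphi\in C_c^\infty(\Omega)$,*
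$$\int|\nabla\varphi|^2-\frac14\int\Big|\frac{\nabla w_\Omega}{w_\Omega}\Big|^2\varphi^2\ \ge\ \frac12\,\lambda_1(\Omega)\int\varphi^2,\tag{1.4}$$
*and $\frac12$ is the best constant valid for all $\Omega$. In every dimension, (1.4) holds with $\frac12$ replaced by $\sqrt{2/\Lambda}-1/\Lambda$, where $\Lambda=\max\{2,C_N\}$.*

The bound of [BFR], combined with [V, BMW], gives about $0.245$ in the plane and about $4/N$ for large $N$. Our constant is asymptotic to $4/\sqrt N$. We do not claim that it is sharp for $N\ge4$.

Finally, Pólya's inequality $\lambda_1\int w_\Omega\le|\Omega|$ is sharp for $N\ge2$ [BFNT]. Van den Berg and Kappeler [vdBK] showed that $\int(\lambda_1w_\Omega)^s\le|\Omega|$ holds up to a critical exponent lying in $[2,8N]$. That exponent is $3$.

**Theorem 4.** *If $|\Omega|<\infty$ and $v=\lambda_1(\Omega)w_\Omega$, then*
$$\int_\Omega v^3+\int_\Omega|v-1|^3\le|\Omega|.$$
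*For every $N\ge2$ and $s>3$ there is a bounded open set with $\int_\Omega v^s>|\Omega|$.*

### Method

The proofs in [vdBB, BFR] rest on two inequalities, (A1) and (A2) below. Section 2 uses the theory of relaxed Dirichlet problems to show that positive Lipschitz solutions of these inequalities can be realized by open sets. Section 3 constructs a radial solution $u_*$. Section 4 proves a mean value inequality showing that no solution, radial or not, has a larger maximum.

Throughout, $w^0=1$, $r=|x|$ and $k=k(r)=(N-1)/r$.

## 2. Admissible functions

A nonnegative $w\in H^1_{\rm loc}(\mathbb R^N)\cap L^\infty(\mathbb R^N)$ is *admissible* if
$$-\Delta w\le w^{q-1}\quad\text{in the sense of distributions},\tag{A1}$$
$$\int(w^2-w^q)\zeta^2\le\int w^2|\nabla\zeta|^2\quad\text{for all compactly supported Lipschitz }\zeta.\tag{A2}$$

Since $w+C|x|^2$ is subharmonic for large $C$, we may define $w$ at every point as the limit of its spherical means.

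A positive continuous function $u$ satisfies (A2) if some locally Lipschitz vector field $\xi$ obeys
$$\operatorname{div}\xi\ge|\xi|^2/u^2+u^2-u^q.\tag{2.1}$$
This classical criterion follows by expanding $\int|u\nabla\zeta+\zeta\xi/u|^2\ge0$.

**Lemma 5.** *Let $H\ge1$ be dominated, and let $v\in D(H)$ satisfy $|Hv|\le|v|^{q-1}$. Then $w=|v|$, extended by zero, is admissible. In particular, $w_{q,\Omega}$ is admissible if $\Omega$ is bounded and $\lambda_1(\Omega)\ge1$.*

*Proof.* From $v=e^{-tH}v+\int_0^te^{-sH}Hv\,ds$ we get
$$t^{-1}(w-e^{t\Delta}w)\le t^{-1}\int_0^te^{s\Delta}|Hv|\,ds.$$
Pairing with $w$ and letting $t\to0$ shows that $w\in H^1(\mathbb R^N)$. Pairing with a nonnegative test function gives (A1). Thus $-\Delta w\le1+w$, and the local boundedness estimate for subsolutions, applied on unit balls, gives $w\in L^\infty$.

Let $K_t$ be the kernel of $e^{-tH}$, let $\gamma_t$ be the free heat kernel, and put $Q_t=t^{-1}(1-e^{-tH})\ge t^{-1}(1-e^{-t})$. Then
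$$\begin{aligned}\langle Q_t(\zeta v),\zeta v\rangle-\operatorname{Re}\langle Q_tv,\zeta^2v\rangle&=\frac1{2t}\iint K_t(x,y)(\zeta(x)-\zeta(y))^2v(y)\overline{v(x)}\\&\le\frac1{2t}\iint\gamma_t(x-y)(\zeta(x)-\zeta(y))^2w(x)^2.\end{aligned}$$
As $t\to0$, the last expression tends to $\int w^2|\nabla\zeta|^2$ by dominated convergence. Since $Q_tv\to Hv$ in $L^2$, (A2) follows. ∎

For the converse we use the density theorem of Dal Maso and Mosco [DMo]; see [DMa] for an explicit construction with small holes.

> Let $N\ge2$, let $B$ be a ball, and let $\mu\ge0$ be a Radon measure vanishing on sets of zero capacity. There are open sets $\Omega_i\subset B$ such that the Dirichlet integrals on $H^1_0(\Omega_i)$ $\Gamma$-converge in $L^2(B)$ to $\int|\nabla v|^2+\int v^2d\mu$ on $H^1_0(B)$. Each functional is taken to be $+\infty$ outside its space.

Recovering the measure from its torsion function, as we do next, is an idea found in [DG].

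**Lemma 6.** *Let $N\ge2$, and let $u$ be admissible and Lipschitz with $\inf u>0$. There is a constant $C$ with the following property. For all $L>\ell\ge1$ there are open sets $\Omega_i\subset B_L$ with $\liminf\lambda_1(\Omega_i)\ge1$ such that $w_{q,\Omega_i}$ converges in $L^2$ to a function*
$$v\ge(1+C/\ell)^{-1/\varepsilon}u\quad\text{on }B_{L-\ell}.$$

*Proof.* By (A1), $\mu=(\Delta u+u^{q-1})/u$ is a nonnegative Radon measure. It lies locally in $H^{-1}$, so it vanishes on sets of zero capacity. Integration by parts gives
$$\mathcal E(ug):=\int|\nabla(ug)|^2+\int(ug)^2d\mu=\int\big(u^2|\nabla g|^2+u^qg^2\big),\tag{2.2}$$
first for test functions and then for all $g\in H^1_0(B_L)$. Hence (A2) says that $\mathcal E(v)\ge\int v^2$.

Take $\Omega_i$ from the density theorem. By $\Gamma$-convergence and Rellich's theorem, $\liminf\lambda_1(\Omega_i)\ge1$. For the same reasons, a subsequence of $w_{q,\Omega_i}$ converges in $L^2$ to a nonnegative minimizer $v=ug$ of $\frac12\mathcal E(v)-\frac1q\int|v|^q$. The minimum is negative, so $g\not\equiv0$. The Euler–Lagrange equation is
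$$\mathcal Lg:=-\operatorname{div}(u^2\nabla g)+u^qg=u^qg^{q-1}.$$
(For $q=1$, note that $v$ also minimizes the functional with $v$ in place of $|v|$.) By elliptic regularity and the strong maximum principle, $g$ is continuous and positive in $B_L$.

Fix $x_0\in B_{L-\ell}$ and let $\psi=(1-|x-x_0|^2/\ell^2)_+^{2/\varepsilon}$. Then $|\nabla\psi|+|\Delta\psi|\le C\ell^{-1}\psi^{q-1}$. After enlarging $C$,
$$\mathcal L\psi\le(1+C/\ell)u^q\psi^{q-1}.$$
Let $\tau>0$ be the largest number with $g\ge\tau\psi$. Then $\mathcal Lg\ge\tau^{q-1}(1+C/\ell)^{-1}\mathcal L\psi$. The weak maximum principle and the maximality of $\tau$ give $\tau\ge\tau^{q-1}(1+C/\ell)^{-1}$. Hence $g(x_0)\ge\tau\ge(1+C/\ell)^{-1/\varepsilon}$. ∎

## 3. The extremal profile

In this section and the next, $N\ge1$. For $\xi=y(r)x/r$, equality in (2.1) reads
$$y'+ky=y^2/u^2+u^2-u^q.\tag{3.1}$$
Inside a ball we take $u$ to solve the Lane–Emden equation. Outside, we choose $u$ to minimize the right side of (3.1).

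### 3.1. The outer solution

For $y>0$ let
$$\Psi(y)=\min_{u>0}\,(y^2/u^2+u^2-u^q).$$
The expression is strictly convex in $u^2$. With $p=y/u^2$, its unique minimizer $u=U(y)$ is characterized by
$$p^2+\tfrac q2u^{-\varepsilon}=1.\tag{3.2}$$
As $p$ runs through $(0,1)$, both $u$ and $y$ increase, and $y$ runs through $(0,\infty)$. Also $\Psi'(y)=2p$.

Write $z=\log y$ and $\Phi(z)=\Psi(y)/y$. Then
$$\Phi=2p-\frac\varepsilon q\,\frac{1-p^2}{p},\qquad\frac{d\Phi}{dz}=\frac\varepsilon q\,\frac{1-p^2}{p}.$$
So $\Phi$ is strictly increasing and concave, with limit $2$ at $+\infty$. Its only zero $z_\infty=\log y_\infty$ corresponds to $p_\infty=\sqrt{\varepsilon/(2+q)}$.

**Lemma 7.** *The equation $Y'+kY=\Psi(Y)$ has exactly one positive solution on $(0,\infty)$ with $Y(\infty)=y_\infty$. It is nonincreasing, and $\log U(Y(r))$ is convex in $r$.*

*Proof.* For $z=\log Y$ the equation is $z'=\Phi(z)-k$. The distance between two solutions is nondecreasing, which gives uniqueness.

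For existence, solve backwards from $z_L(L)=z_\infty$. Since $z_L''=\Phi'(z_L)z_L'+k/r$ and $z_L'(L)\le0$, we have $z_L'\le0$ for $r\le L$. Hence $0\le\Phi(z_L)\le k$ and $|z_L'|\le k$. So $z_L$ exists on $(0,L]$, and $z_L(N)$ stays bounded as $L\to\infty$. A subsequence converges locally uniformly to a nonincreasing solution $z$ with $0\le\Phi(z)\le k$. This solution tends to $z_\infty$.

Next,
$$z'''=\Phi'z''+\Phi''(z')^2-2k/r^2\le\Phi'z''.$$
If $z''(r_0)<0$, then $z''\le z''(r_0)$ on $[r_0,\infty)$, contradicting $z\ge z_\infty$. So $z$ is convex. Finally, $z=2\log u+\frac12\log(1-\frac q2u^{-\varepsilon})$ is an increasing concave function of $\log u$. Its inverse is increasing and convex, which proves the last claim. ∎

### 3.2. The inner solution

Let $\phi$ be the radial solution of $-\Delta\phi=\phi$ with $\phi(0)=1$. Let $j=j_1<j_2<\cdots$ be the positive zeros of $J_\nu$. On $(0,j)$,
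$$b:=-\frac{\phi'}\phi=\frac{J_{\nu+1}}{J_\nu}=\sum_m\frac{2r}{j_m^2-r^2},\qquad b'=1+b^2-kb>\frac1{(j-r)^2}.\tag{3.3}$$

Let $M_0=w_{q,B_j}(0)$. For $M\ge M_0$, the function
$$u_M(r)=\frac M{M_0}\,w_{q,B_j}\big((M_0/M)^{\varepsilon/2}r\big)$$
is a positive, decreasing solution of $-\Delta u=u^{q-1}$ on $[0,j)$, with $u_M(0)=M$. Put
$$\beta=-u_M'/u_M,\quad T=u_M^{-\varepsilon},\quad p=b-\beta,\quad y_M=pu_M^2,\quad E=p^2+\tfrac q2T.$$
Then
$$\beta'=T+\beta^2-k\beta,\qquad T'=\varepsilon T\beta,\qquad p'=1-T+p(p+2\beta-k).\tag{3.4}$$
The last equation is equivalent to (3.1) for the pair $(u_M,y_M)$.

**Lemma 8.** *For $M\ge M_0$, we have $p>0$ and $\beta'>0$ on $(0,j)$. There is a first point $R(M)\in(0,j)$ where $E=1$. Moreover $E<1$ before this point and $E'>0$ at it. In particular, $R(M)$ is continuous in $M$.*

*Proof.* The function $W=r^{N-1}u_M\phi\,p=r^{N-1}(u_M'\phi-u_M\phi')$ satisfies
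$$W(0)=0,\qquad W(j)\ge0,\qquad W'=r^{N-1}u_M\phi\,(1-T).$$
Since $T$ is strictly increasing, it follows that $T(0)<1$ and $W>0$ on $(0,j)$. Thus $p>0$ and $E(0)<1$. As $r\to j$, we have $p\to\infty$ if $M>M_0$, and $T\to\infty$ if $M=M_0$. So $R(M)$ exists.

By (3.4), $h=\beta'-\varepsilon\beta^2$ satisfies
$$h(0)=T(0)/N>0,\qquad h'=(q\beta-k)h+\varepsilon(q-1)\beta^3+k\beta/r.$$
Hence $h>0$, that is, $(1/\beta)'<-\varepsilon$. This gives $1/\beta\ge\varepsilon(j-r)$, and so by (3.3)
$$b'>\varepsilon^2\beta^2.\tag{3.5}$$

Suppose that $E=1$ and $E'=0$ at some point. We show that $E''>0$ there, so the point cannot be $R(M)$. At that point put
$$s=1-p^2=\tfrac q2T,\qquad a=-p'=\frac{\varepsilon s\beta}{2p}>0,\qquad S=4p^2+\varepsilon s\le4,\qquad t=\frac1q-\frac\beta{2p}.$$
Differentiating (3.4) and using $\beta'=b'+a$ gives
$$pp''=a^2-\frac aq(\varepsilon+2p^2)+p^2\Big(a+2b'+\frac kr\Big).$$
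Therefore
$$\begin{aligned}E''&=2a^2+2pp''+\varepsilon s(\varepsilon\beta^2+\beta')\\&=\frac{4a^2}s+S\Big(b'-\frac{\varepsilon a}q\Big)+\frac{2p^2k}r\ \ge\ S\,(b'-\varepsilon at).\end{aligned}$$
The last equation in (3.4) also gives $k=2b-\varepsilon st/p$, so that
$$b'=1-b^2+2at\,b/\beta.$$

It remains to check that $b'>\varepsilon at$.

- If $t\le0$, this follows from $b'>0$.
- If $t>0$ and $b\le1$, then $b'>2at$, because $b>\beta$.
- If $t>0$ and $b>1$, then $\beta>1-p$. Hence $s<(1+p)\beta$ and $t<(3p-1)/(2p)$. By (3.5),
$$\varepsilon at<\varepsilon^2\beta^2\,\frac{(1+p)(3p-1)}{4p^2}\le\varepsilon^2\beta^2<b'.\qquad∎$$

### 3.3. Matching

By (3.1), $y_M'+ky_M\ge\Psi(y_M)$. So once $y_M\ge Y$, this remains true up to $j$.

For $M=M_0$ we have $y_M=bu_M^2+u_Mu_M'\to0$ as $r\to j$, whereas $Y\ge y_\infty$. Hence $y_{M_0}<Y$ on $(0,j)$.

As $M\to\infty$, both $\beta$ and $T$ tend to $0$ uniformly on $[0,j]$. At $R(M)$ we then have $p\to1$ and $b\to1$. So $R(M)$ stays away from $0$, and $y_M(R(M))\to\infty$.

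By continuity there is $M>M_0$ with
$$y_M(R)=Y(R),\qquad R=R(M).\tag{3.6}$$
Fix such an $M$; Section 4 shows that it is unique. Define
$$(u_*,y)=(u_M,y_M)\ \text{ on }[0,R],\qquad(u_*,y)=(U(Y),Y)\ \text{ on }[R,\infty).$$

Through the end of Section 5 we write $u=u_*$ and $p=y/u^2$. Since $E(R)=1$ is exactly (3.2), $u$ is continuous. It is Lipschitz, nonincreasing and bounded below by $U(y_\infty)>0$. Equation (3.1) holds on both sides of $R$, so $y\in C^1$. Moreover,
$$D:=1-p^2-\tfrac q2u^{-\varepsilon}\quad\text{is positive on }[0,R)\text{ and zero on }[R,\infty).\tag{3.7}$$

**Lemma 9.** *The function $u_*$ is admissible. The measure $\mu_*$ vanishes in $B_R$, has positive mass on $\partial B_R$, and has a positive density $V$ on $\{r>R\}$.*

*Proof.* Condition (A2) follows from (2.1) and (3.1). Condition (A1) follows from the statements about $\mu_*$, and clearly $\mu_*=0$ in $B_R$.

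The expression $y^2u^{-4}+\frac q2u^{-\varepsilon}$ has a negative partial derivative in $u$. Its derivative in $r$ is positive at $R-$, by Lemma 8, and zero at $R+$. Since $y\in C^1$, we get $u'(R+)>u'(R-)$. This is the positive mass on the sphere.

For $r>R$ let $\tilde b=p-u'/u$. By Lemma 7 it is positive and nonincreasing. By the jump just found, $\tilde b<b(R)$. Equation (3.1) gives
$$V=1+\tilde b^2-k\tilde b-\tilde b'\ \ge\ \tilde b\,(\tilde b+1/\tilde b-k).$$
By (3.3), $k<b+1/b$ on $(0,j)$. If $b(R)\le1$, then
$$k(r)\le k(R)<b(R)+1/b(R)\le\tilde b+1/\tilde b.$$
If $b(R)>1$, then $b(r_1)=1$ for some $r_1<R$, and $k(r)\le k(r_1)<2\le\tilde b+1/\tilde b$. In both cases $V>0$. ∎

## 4. A sharp mean value inequality

Let
$$\Theta(g)=1-\frac{2g^q-qg^2}{2-q}\qquad(g\ge0).$$
This function is nonnegative and vanishes only at $g=1$. Also $\Theta(0)=1$. For $q=1$ it equals $(g-1)^2$.

**Proposition 10.** *There is a probability measure $\sigma$ on $\mathbb R^N$, with a positive density, such that every admissible $w$ satisfies*
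$$\frac{w(0)^2}{M^2}+\int\Theta\Big(\frac w{u_*}\Big)\,d\sigma\le1.\tag{4.1}$$

*Proof.* Write $g=w/u$.

*Step 1: using (A2).* Let $f(r)=\exp(-\int_0^rp)$. It decays exponentially, because $p\ge p_\infty$ on $[R,\infty)$. By a cutoff argument we may take $\zeta=f$ in (A2). With (3.7), this gives
$$\int Df^2w^2\le\int f^2u^q\big(g^q-\tfrac q2g^2\big).\tag{4.2}$$
Equality holds for $w=u$, because (3.1) gives $\operatorname{div}(f^2y\,x/r)=f^2(u^2-u^q-p^2u^2)$. Thus
$$2\int Df^2u^2=\varepsilon\int f^2u^q.\tag{4.3}$$

*Step 2: a weight.* Let $\eta$ be the radial solution on $(0,R]$ of
$$\operatorname{div}(u^2\nabla\eta)=F:=\varepsilon u^q\eta+2Df^2u^2,\qquad\eta(R)=\eta'(R)=0,$$
extended by zero for $r>R$. Put $\kappa(r)=-|\partial B_r|u^2\eta'$. Then
$$\kappa(r)=\int_{B_R\setminus B_r}F,\qquad\eta(r)=\int_r^R\frac{\kappa(t)\,dt}{|\partial B_t|\,u(t)^2}.$$
Since $D\ge0$, Picard iteration shows that $\eta$ and $\kappa$ are nonnegative and nonincreasing. Hence $|\partial B_r|\eta(r)\le C\kappa(r)$, and so $\kappa(r)\le C+C\int_r^R\kappa$. By Gronwall's lemma, $\kappa_0=\kappa(0+)$ is finite and $\eta\in L^1(\mathbb R^N)$. By (4.3),
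$$\kappa_0=\int F=\varepsilon\int(\eta+f^2)u^q.\tag{4.4}$$

*Step 3: using (A1).* In $B_R$ we have $-\Delta u=u^{q-1}$, so
$$-\operatorname{div}(u^2\nabla g)=-u\Delta w+w\Delta u\le u^q(g^{q-1}-g).$$
Test this with $g\eta_\delta$, where $\eta_\delta=\min\{\eta,\eta(\delta)\}$, and drop the nonnegative term $\int u^2\eta_\delta|\nabla g|^2$. We get
$$\frac12\int_{B_R\setminus B_\delta}u^2\,\nabla\eta\cdot\nabla(g^2)\le\int\eta_\delta u^q(g^q-g^2).$$
After integration by parts, the left side equals
$$\frac{\kappa(\delta)}{2|\partial B_\delta|}\int_{\partial B_\delta}g^2-\frac12\int_{B_R\setminus B_\delta}Fg^2.$$
Apply Jensen's inequality to the spherical mean and let $\delta\to0$. This gives
$$\frac{\kappa_0}2\,g(0)^2\le\int Df^2w^2+\int\eta u^q\big(g^q-\tfrac q2g^2\big).$$
Together with (4.2),
$$\kappa_0\,g(0)^2\le\int(\eta+f^2)u^q\,(2g^q-qg^2).$$
By (4.4), $d\sigma=\varepsilon\kappa_0^{-1}(\eta+f^2)u^q\,dx$ is a probability measure, and (4.1) follows. ∎

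Admissibility is invariant under translations. Together with Lemma 9, this shows that
$$M=\max\{\|w\|_\infty:\ w\text{ admissible}\}.\tag{4.5}$$
In particular, (3.6) determines $M$ uniquely.

**The formulas for $q=1$.** Here $U(Y)=1/(2(1-P^2))$ with $P=Y/U(Y)^2$, and Lemma 7 becomes (1.1). Also $u_M=M-r^2/(2N)$, so the matching conditions become (1.2) and (1.3).

Conversely, let $R$ be any root of (1.2) in $(0,j)$, and let $M$ be the number given by (1.3). Then $y_M(R)=Y(R)$ and $E(R)=1$. The comparison in Section 3.3 forces $M>M_0$, since otherwise $y_M\to0$ at the zero of $u_M$. By (3.3),
$$b(r)-\frac{2r}{L^2-r^2}\ \text{ is positive and increasing on }(0,j)\quad\text{whenever }L\ge j,\tag{4.6}$$
because its odd Taylor coefficients are positive and its even ones vanish. So $E$ is increasing and $R=R(M)$. Uniqueness of $M$ now gives uniqueness of the root.

**Proof of Theorem 1(a)–(c).** Scale so that $\lambda_1(\Omega)=1$. By Lemma 5 and (4.5), the functions $w_{q,\Omega\cap B_L}$ are admissible and bounded by $M$. By (A1) and Caccioppoli's inequality, they are bounded in $H^1_{\rm loc}$. So their limit $w=w_{q,\Omega}$ is admissible and $w\le M$. By interior estimates, $w$ is continuous in $\Omega$ and solves the Lane–Emden equation there.

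Thus $G_q(\Omega)\le M^\varepsilon=C_{N,q}$. Lemma 6, applied to $u_*$ with $\ell\to\infty$, gives bounded sets with $G_q$ arbitrarily close to $M^\varepsilon$. This proves (a).

Suppose that $w(x)=M$ for some $x\in\Omega$, and translate so that $x=0$. By (4.1), $w=u_*$ almost everywhere. So the open set $\Omega$ has full measure, and it meets $\{r>R\}$. There $-\Delta w=w^{q-1}$, which contradicts $V>0$.

Since $\Theta(0)=1$, inequality (4.1) also gives $w(x)^2\le M^2\sigma(\Omega-x)$. If $|\Omega|<\infty$, then $\sup\{\sigma(A):|A|\le|\Omega|\}<1$, because $\sigma$ has a positive density. This proves (b).

In (c), inequality (4.1) shows that $w_{q,\Omega_i}(x_i+\cdot)/u_*\to1$ locally in measure. These functions are uniformly bounded, so they converge in $L^2_{\rm loc}$. ∎

Part (c) describes the shape of almost optimal sets. Take $x_i=0$ and write $w_i=w_{q,\Omega_i}$. Since $u_*>0$, we have $|B_L\setminus\Omega_i|\to0$ for every $L$. On the other hand, $\Delta w_i+w_i^{q-1}$ vanishes in $\Omega_i$ and converges to $u_*\mu_*$. So every ball outside $B_R$ eventually meets the complement of $\Omega_i$. Fine perforation is therefore unavoidable.

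**Proof of Theorem 2.** Take $q=1$, and normalize so that $E_0=1$ and $\|F\|_\infty=1$. By Lemma 5, $|H^{-1}F|$ is admissible, and (4.5) gives the bound.

Let $H_*=-\Delta+\mu_*$ be defined by the form (2.2) on $H^1(\mathbb R^N)$. It is dominated because $\mu_*\ge0$, and $H_*\ge1$ by (A2). Take $\chi\in C_c^\infty$ with $0\le\chi\le1=\chi(0)$, and put $\chi_L=\chi(\cdot/L)$. Then
$$H_*(u\chi_L)=\chi_L-2\nabla u\cdot\nabla\chi_L-u\Delta\chi_L$$
has supremum norm at most $1+O(1/L)$, while $\|u\chi_L\|_\infty=C_N$. ∎

## 5. High dimensions: proof of Theorem 1(d)

Put $n=(N-1)/2$. Constants depend only on $q$. We use the classical expansions [DLMF, §10.21(vii)]
$$j=n+O(N^{1/3}),\qquad j'=n+2^{-2/3}|a_1'|N^{1/3}+O(1),$$
where $j'<j$ is the first positive zero of $J_\nu'$.

*Step 1: the outer solution.* For $r>0$ let $X=Y^{\varepsilon/2}$ and $P=Y/U(Y)^2\in[p_\infty,1)$. By (3.2),
$$2Y-\Psi(Y)=\omega\,Y^{q/2},\qquad\omega=P^{-q/2}\Big(1-\frac q2\,\frac{1-P}{1+P}\Big).$$
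Choosing $u^2=Y$ in the definition of $\Psi$ shows that $\omega\ge1$. Also $1-P\le U(Y)^{-\varepsilon}\le1/X$. Hence
$$1\le\omega\le1+C/X,\qquad0\le U(Y)^\varepsilon-X\le1.$$

The equation for $Y$ becomes $X'=\varepsilon(1-n/r)X-\varepsilon\omega/2$. Since $X$ is bounded at infinity,
$$X(r)=\frac\varepsilon2\int_0^\infty K(r,t)\,\omega(r+t)\,dt,\qquad K(r,t)=(1+t/r)^{\varepsilon n}e^{-\varepsilon t}.$$
For $r\ge n/2$, the inequality $\log(1+s)\ge s-s^2/2$ shows that $K\ge c$ when $t\le\min\{\sqrt n,\,n/|r-n|\}$. Therefore
$$1/X(r)\le C\big(n^{-1/2}+|r-n|/n\big).\tag{5.1}$$

Now let $r=n+x$ with $x=O(n^{1/3})$. For $t\le n^{3/5}$,
$$\log K=-\frac{\varepsilon t^2}{2n}-\frac{\varepsilon xt}n+O\Big(\frac{t(|x|+t)^2}{n^2}\Big).$$
The range $t>n^{3/5}$ contributes $o(1)$, by concavity of $\log K$ in $t$. By (5.1), replacing $\omega$ by $1$ changes the integral by $O(1)$. Expanding $e^{-\varepsilon xt/n}$ to second order and integrating gives
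$$U(Y(n+x))^\varepsilon=\frac{\sqrt{\pi\varepsilon N}}4\Big(1+\frac{\varepsilon x^2}N\Big)-\frac{\varepsilon x}2+O(1).\tag{5.2}$$

*Step 2: the inner solution.* Since $R<j$, we have $u(R)^\varepsilon\ge X(j)\ge c\sqrt N$. So for large $N$, $T\le CN^{-1/2}$ and $k\ge1$ on $(0,R]$. From $\beta'>0$ and (3.4) we get $\beta\le T+\beta^2$. Since $\beta(0)=0$, continuity gives $\beta\le2T$.

The decreasing function $Z=u^\varepsilon$ therefore satisfies, in $B_R$,
$$\varepsilon\le-\Delta Z=\varepsilon+\varepsilon(1-\varepsilon)Z\beta^2\le\varepsilon+4/Z.$$
Integrating over $B_r$ gives
$$\frac{\varepsilon r}N\le-Z'\le\Big(\varepsilon+\frac4Z\Big)\frac rN\le\frac{\varepsilon r}N-\frac4\varepsilon\,\frac{Z'}Z.$$
In particular $Z(0)\le Z(R)+CN$. One more integration gives
$$C_{N,q}=Z(0)=Z(R)+\frac{\varepsilon R^2}{2N}+O(\log N).\tag{5.3}$$

*Step 3: the radius.* By Step 2 and $E(R)=1$, we have $b(R)=p+\beta=1+O(N^{-1/2})$. Then $k(R)<b(R)+1/b(R)=2+O(1/N)$, so $R\ge n-O(1)$.

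By (3.3), $b'\ge cN^{-2/3}$ between $R$ and $j'$. Since $b(j')=\nu/j'=1+O(N^{-2/3})$, it follows that $R=j'+O(N^{1/6})$. Thus
$$x:=R-n=2^{-2/3}|a_1'|N^{1/3}+O(N^{1/6}).$$
Finally, $\varepsilon R^2/(2N)=\varepsilon N/8+\varepsilon x/2+O(1)$. Insert this and (5.2) into (5.3). The terms linear in $x$ cancel, and (d) follows. ∎

## 6. Proof of Theorem 3

**Lemma 11.** $C_2\le C_3<2$.

*Proof.* By Fubini's theorem, an admissible function on $\mathbb R^2$ is also admissible as a function on $\mathbb R^3$. So (4.5) gives $C_2\le C_3$.

Let $N=3$, so that $j=\pi$ and $b=1/r-\cot r$. The function $\bar P=1/\sqrt3+1/(3r)$ satisfies
$$3\bar P^2-1-2\bar P/r=\bar P'<0.$$
The first factor in (1.1) lies in $(0,1)$, so $P'>\bar P'$ wherever $P>\bar P$. Both functions have the same limit at infinity. Hence $P\le\bar P$.

Suppose that $C_3\ge2$. Then $u_*(R)\ge2-R^2/6>0$, and (1.2) and (1.3) give
$$P(R)\ge A_1(R):=b(R)-\frac{2R}{12-R^2},\qquad P(R)^2\ge1-\frac3{12-R^2}.$$
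By (4.6), $A_1$ is increasing. Since $A_1(2.4)>0.73>\bar P(2.4)$, we get $R<2.4$. Then $b(R)>P(R)>0.72>b(\pi/2)$, so $R>1.5$.

On $[1.5,2.4]$ the function $A_2=(1-3/(12-r^2))^{1/2}$ is concave and $\bar P$ is convex. At the endpoints,
$$A_2(1.5)>0.83>\bar P(1.5),\qquad A_2(2.4)>0.72>\bar P(2.4).$$
Thus $P(R)\ge A_2(R)>\bar P(R)$, a contradiction. ∎

Now scale so that $\lambda_1(\Omega)=1$. Write $w=w_\Omega$ and $\varphi=\sqrt w\,\zeta$. By the ground state representation, as in [BFR], the left side of (1.4) equals $\int(w|\nabla\zeta|^2+\frac12\zeta^2)$. Since $w\le\Lambda$, (A2) gives
$$\int w|\nabla\zeta|^2\ge\frac1\Lambda\int w^2|\nabla\zeta|^2\ge\frac1\Lambda\int(w-1)\varphi^2.$$
So the left side of (1.4) is at least
$$\int\Big(\frac{w-1}\Lambda+\frac1{2w}\Big)\varphi^2\ge\Big(\sqrt{\frac2\Lambda}-\frac1\Lambda\Big)\int\varphi^2.$$
For $N=2,3$, Lemma 11 gives $\Lambda=2$, and the constant is $\frac12$.

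For sharpness, suppose that (1.4) holds for all bounded $\Omega$ with a constant $c$ in place of $\frac12$. By Fatou's lemma it extends to $H^1_0(\Omega)$. For $\frac12<s\le1$, test the torsion equation with $(w+\delta)^{2s-1}-\delta^{2s-1}$ and let $\delta\to0$. This gives
$$(2s-1)\int_\Omega w^{2s-2}|\nabla w|^2=\int_\Omega w^{2s-1},$$
and shows that $w^s\in H^1_0(\Omega)$. For $\varphi=w^s$, the left side of (1.4) equals $\frac{2s+1}4\int_\Omega w^{2s-1}$. Letting $s\downarrow\frac12$ gives
$$c\,\lambda_1(\Omega)\int w_\Omega\le\tfrac12|\Omega|.$$
The supremum of $\lambda_1\int w_\Omega/|\Omega|$ is $1$, by [BFNT] or by Lemma 6 with $u\equiv1$. So $c\le\frac12$. ∎

## 7. Proof of Theorem 4

Scale so that $\lambda_1(\Omega)=1$. Then $w=w_\Omega\in H^1_0(\Omega)\cap L^\infty$. Define $\chi>0$ by
$$\chi(t)^2=3+3(t-1)_+^2/t.$$
Apply the Poincaré inequality to $w\chi(w)$, and test the torsion equation with $w\chi(w)^2$. This gives
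$$\int(w^2-w)\chi(w)^2\le\int w^2\chi'(w)^2|\nabla w|^2.$$
We have $\chi'=0$ on $(0,1)$, and for $t>1$,
$$t^2\chi'(t)^2=\frac{3(t-1)^2(t+1)^2}{4t(t^2-t+1)}\le3(t-1)^2.$$
Testing the equation with $(w-1)_+^3$ gives $\int3(w-1)_+^2|\nabla w|^2=\int(w-1)_+^3$. Therefore
$$\int_\Omega\big[3(w^2-w)+2(w-1)_+^3\big]\le0.$$
The integrand equals $w^3+|w-1|^3-1$, which proves the inequality.

Now let $s>3$, and choose $\theta$ with $\frac12<\theta<\frac{s-1}4$. For small $\delta>0$ put
$$u=1-\theta\delta^4+\delta^2\cos(x_1/\delta).$$
Then $-\Delta u\le1$. The periodic function $u^2-u$ is $O(\delta^2)$, and its mean is $m=(\frac12-\theta)\delta^4+\theta^2\delta^8$. Hence
$$y(x_1)=\int_0^{x_1}(u^2-u-m)=O(\delta^3).$$
For small $\delta$ we have $-m\ge y^2/u^2$. So (2.1) holds with $\xi=ye_1$, and $u$ is admissible for $q=1$. The mean of $u^s$ is
$$1+s\Big(\frac{s-1}4-\theta\Big)\delta^4+O(\delta^6)>1.$$

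Fix such a $\delta$, and apply Lemma 6 with $\ell=\sqrt L$ and $L$ large. By Fatou's lemma,
$$\liminf_i\int\big(\lambda_1(\Omega_i)w_{\Omega_i}\big)^s\ge(1+C/\ell)^{-s}\int_{B_{L-\ell}}u^s>|B_L|.$$
Since $|\Omega_i|\le|B_L|$, the proof is complete. ∎

## References

[BC] R. Bañuelos, T. Carroll, *Brownian motion and the fundamental frequency of a drum*, Duke Math. J. 75 (1994).

[BFNT] M. van den Berg, V. Ferone, C. Nitsch, C. Trombetti, *On Pólya's inequality for torsional rigidity and first Dirichlet eigenvalue*, arXiv:1602.04618.

[BFR] L. Brasco, G. Franzina, B. Ruffini, *Schrödinger operators with negative potentials and Lane–Emden densities*, arXiv:1709.03816.

[BMW] R. Bañuelos, P. Mariano, J. Wang, *Bounds for exit times of Brownian motion and the first Dirichlet eigenvalue for the Laplacian*, arXiv:2003.06867.

[DG] G. Dal Maso, A. Garroni, *New results on the asymptotic behavior of Dirichlet problems in perforated domains*, Math. Models Methods Appl. Sci. 4 (1994).

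[DLMF] *NIST Digital Library of Mathematical Functions*, Chapter 10.

[DMa] G. Dal Maso, A. Malusa, *Approximation of relaxed Dirichlet problems by boundary value problems in perforated domains*, arXiv:funct-an/9303004.

[DMo] G. Dal Maso, U. Mosco, *Wiener's criterion and Γ-convergence*, Appl. Math. Optim. 15 (1987).

[GS] T. Giorgi, R. G. Smits, *Principal eigenvalue estimates via the supremum of torsion*, Indiana Univ. Math. J. 59 (2010).

[HLP] A. Henrot, I. Lucardesi, G. Philippin, *On two functionals involving the maximum of the torsion function*, ESAIM Control Optim. Calc. Var. 24 (2018), 1585–1604.

[V] H. Vogt, *$L_\infty$-estimates for the torsion function and $L_\infty$-growth of semigroups satisfying Gaussian bounds*, arXiv:1611.03676.

[vdB] M. van den Berg, *Spectral bounds for the torsion function*, Integral Equations Operator Theory 88 (2017), 387–400.

[vdBB] M. van den Berg, D. Bucur, *On the torsion function with Robin or Dirichlet boundary conditions*, J. Funct. Anal. 266 (2014), 1647–1666.

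[vdBC] M. van den Berg, T. Carroll, *Hardy inequality and $L^p$ estimates for the torsion function*, Bull. Lond. Math. Soc. 41 (2009), 980–986.

[vdBK] M. van den Berg, T. Kappeler, *On the $L^p$ norm of the torsion function*, arXiv:1802.05499.
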